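\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[A short proof of the limit transition from type BC to type A]
{A short proof of the limit transition between hypergeometric functions
of type BC and type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_{BC}(\lambda,k;t)$ denote the Heckman-Opdam hypergeometric function for
$BC_n$. R\"osler, Koornwinder and Voit showed that $F_{BC}(\lambda+\rho(k),k;t)$
tends to a hypergeometric function of type A when $k_1+k_2$ and $k_1/k_2$ tend
to infinity. We give a direct proof: an explicit modification of the Cherednik
kernel of type A solves the Cherednik system of type BC up to a small error, and
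an elementary maximum principle shows that it is close to the exact solution.

The argument works for every limit $a\in[0,\infty]$ of $k_1/k_2$, is locally
uniform in both $\lambda$ and $t$, and gives a rate of convergence. The limit
from Jacobi polynomials of type BC to Jack polynomials is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_{BC}$ and $F_A$ be the Heckman-Opdam hypergeometric functions of the root
systems $BC_n\subset\mathbb R^n$ and
$A_{n-1}\subset\mathbb R^n_0=\{t\in\mathbb R^n: t_1+\ldots+t_n=0\}$. On $BC_n$ we
take multiplicities $k=(k_1,k_2,k_3)\ge0$, attached to the roots $e_i$, $2e_i$ and
$e_i\pm e_j$ in this order, and on $A_{n-1}$ we take the multiplicity $k_3$, which
is fixed throughout. Write $\rho_{BC}(k)$ and $\rho_A(k_3)$ for the weighted
half-sums of positive roots, and $\pi$ for the orthogonal projection onto
$\mathbb R_0^n$, extended complex linearly. For $\lambda\in\mathbb C^n$ and
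$z\in(0,\infty)^n$ put
\begin{equation}\label{Phi}
\Phi_\lambda(z):=(z_1\cdots z_n)^{(\lambda_1+\ldots+\lambda_n)/n}\,
F_A\bigl(\pi(\lambda)+\rho_A(k_3),k_3;\pi(\log z)\bigr).
\end{equation}
Here and below, functions of one variable act on vectors componentwise. The main
theorem of R\"osler, Koornwinder and Voit \cite[Theorem 5.1]{RKV} says that
\begin{equation}\label{main}
\lim_{\substack{k_1+k_2\to\infty\\ k_1/k_2\to\infty}}
F_{BC}(\lambda+\rho_{BC}(k),k;t)=\Phi_\lambda\bigl(\cosh^2\tfrac t2\bigr)
\end{equation}
for each $t\in\mathbb R^n$, locally uniformly in $\lambda\in\mathbb C^n$. (If
$k_2=0$, then $k_1/k_2$ is read as $\infty$.)

In this paper we obtain \eqref{main} from a single estimate. With
\begin{equation}\label{Kb}
K:=k_1+2k_2,\qquad b:=\frac{k_1}{K}\in[0,1],\qquad
z_b(t):=\frac{b+\cosh t}{b+1}\in[1,\infty)^n,
\end{equation}
it reads
\begin{equation}\label{rate-intro}
F_{BC}(\lambda+\rho_{BC}(k),k;t)=\Phi_\lambda(z_b(t))+O(1/K),
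\end{equation}
uniformly in $b$ and locally uniformly in $(\lambda,t)$. The limit \eqref{main}
is the case $b\to1$.

The idea can be seen in rank one. There $F_{BC}(\lambda+\rho_{BC}(k),k;\,\cdot\,)$
is the even part of the solution $H$ of
\[
H'(t)+K\,\frac{b+e^{-t}}{2\sinh t}\bigl(H(t)-H(-t)\bigr)=\lambda H(t),
\qquad H(0)=1.
\]
The expected approximation $v=z_b^\lambda$ is even and satisfies
$(b+\cosh t)v'=\lambda v\sinh t$. Hence $v+v'/K$ solves the same problem, except
for an error $(v''-\lambda v')/K$ in the equation. The large coefficient has the
sign of $t$, and for this reason it cannot amplify the error as $|t|$ grows. Thus
$H=v+O(1/K)$. In higher rank the proof is the same, with the Dunkl operators of
type A in place of $d/dz$. Rank one also shows that the order in
\eqref{rate-intro} cannot be improved: for $\lambda=1$ and $k_2=0$, the error term
equals $\sinh^2(t/2)/(2K+1)$.

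The earlier proofs of \eqref{main} for general $k$ go through polynomials. In
\cite{RKV}, a limit for the Jacobi polynomials of type BC, announced in \cite{K},
is derived from a representation of these in terms of Jack polynomials. Bounds of
Opdam and Schapira are then sharpened by the Phragm\'en-Lindel\"of principle, and
the theorems of Montel and Carlson carry the limit from dominant weights to all
$\lambda$. Brennecken \cite{B} extended \eqref{main} to the Cherednik kernel along
the same lines, using recurrence relations of Sahi in the polynomial step. For
three one-parameter families of multiplicities, R\"osler and Voit \cite{RV} gave a
different proof, with error bounds, by means of an integral representation. None
of these tools is needed here. We use only the equations which define the
Cherednik kernel, and its relation to $F$. The polynomial limit
\cite[Theorem 4.2]{RKV} then follows by comparing one coefficient.

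Our two ingredients have well-known models. The sign of the reflection terms along
rays was used by de Jeu \cite{dJ1}, Opdam \cite{O} and Schapira \cite{S} to bound
exact eigenfunctions. Lemma \ref{maximum} below is an inhomogeneous version of the
argument for \cite[Proposition 3.1]{S}; see also the uniqueness result in
\cite[Lemma 2.8]{L}. Adding a correction of order $1/K$ is a standard device in
singular perturbation theory, see e.g.\ \cite{Ku}. We also mention that de Jeu
\cite{dJ2} obtained another limit, that from the Cherednik kernel to the Dunkl
kernel, by an analysis of the Cherednik system. What we add is the explicit
correction in Lemma \ref{approx} and its use for \eqref{rate-intro}.

Section 2 fixes the notation, and Section 3 contains the maximum principle. The
estimate \eqref{rate-intro} and the limit \eqref{main} are proved in Section 4.
Jacobi polynomials are treated in Section 5.

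\section{Notation and Preliminaries}

Let $R$ be a crystallographic root system, possibly non-reduced, in a Euclidean
space $\mathfrak a$. We fix a positive subsystem $R_+$ and a multiplicity function
$k\ge0$, and write $W$ for the Weyl group and
$\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$. The inner product is extended
bilinearly to $\mathfrak a_{\mathbb C}$, the Hermitian norm is denoted by
$\|\cdot\|$, and $e^\alpha(t)=e^{\langle\alpha,t\rangle}$. The reflection
$\sigma_\alpha t=t-\langle\alpha,t\rangle\alpha^\vee$, where
$\alpha^\vee=2\alpha/\|\alpha\|^2$, acts on functions by composition. If $f$ is
smooth on a convex, $W$-invariant open set, then
\begin{equation}\label{smooth}
\frac{f(t)-f(\sigma_\alpha t)}{\langle\alpha,t\rangle}
=\int_0^1(\partial_{\alpha^\vee}f)
\bigl(t-\tau\langle\alpha,t\rangle\alpha^\vee\bigr)\,d\tau .
\end{equation}
Therefore all differential-reflection operators below preserve smoothness, also
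jointly with respect to parameters, and it suffices to check identities between
them off the reflecting hyperplanes.

The Cherednik operators are
\[
T_\xi=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha
\frac{\langle\alpha,\xi\rangle}{1-e^{-\alpha}}(1-\sigma_\alpha)
-\langle\rho,\xi\rangle\qquad(\xi\in\mathfrak a).
\]
As in \cite{RKV}, we start from the following basic result of Opdam
\cite[Theorem 3.15]{O}. There is a unique function $G(\lambda,k;t)$, the Cherednik
kernel, which is holomorphic in $(\lambda,t)$ near
$\mathfrak a_{\mathbb C}\times\mathfrak a$ and satisfies
$T_\xi G=\langle\lambda,\xi\rangle G$ for all $\xi$ and $G(\lambda,k;0)=1$. Its
mean
\[
F(\lambda,k;t)=\frac1{|W|}\sum_{w\in W}G(\lambda,k;wt)
\]
is the hypergeometric function of $R$, which is $W$-invariant in $\lambda$ as well
as in $t$.

It is convenient to absorb the shift by $\rho$. Let $w_0$ be the longest element
of $W$, and put
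\begin{equation}\label{D}
H_\lambda(t):=G\bigl(w_0(\lambda+\rho),k;w_0t\bigr),\qquad
D_\xi:=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha
\frac{\langle\alpha,\xi\rangle}{e^{\alpha}-1}(1-\sigma_\alpha).
\end{equation}
Since $w_0R_+=-R_+$, we have $w_0T_{w_0\xi}w_0=D_\xi+\langle\rho,\xi\rangle$. Hence
\begin{equation}\label{H}
D_\xi H_\lambda=\langle\lambda,\xi\rangle H_\lambda,\qquad H_\lambda(0)=1,\qquad
F(\lambda+\rho,k;t)=\frac1{|W|}\sum_{w\in W}H_\lambda(wt).
\end{equation}

\section{An estimate for the Cherednik system}

Approximate solutions of the system in \eqref{H} are controlled by the following
lemma. The essential point is that the bound does not involve $k$.

\begin{lemma}\label{maximum}
Let $k\ge0$, $\lambda\in\mathfrak a_{\mathbb C}$ and $r>0$. Suppose that
$u\in C^\infty(\mathfrak a)$ satisfies $u(0)=0$ and
\[
\bigl|(D_\xi-\langle\lambda,\xi\rangle)u(t)\bigr|\le\varepsilon
\qquad\text{for }\ \|t\|\le r,\ \|\xi\|=1.
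\]
Then $|u(t)|\le\varepsilon\,e^{(\|\lambda\|+1)\|t\|}$ for $\|t\|\le r$.
\end{lemma}

\begin{proof}
Put $c=\|\lambda\|+1$, and let $s$ be a point at which $e^{-c\|t\|}|u(t)|$ attains
its maximum on the ball $\|t\|\le r$. It suffices to show that
$|u(s)|\le\varepsilon$. We may assume that $u(s)\ne0$ and, after multiplying $u$
by a constant of modulus one, that $u(s)>0$. Then $s\neq0$, and we choose
$\xi=s/\|s\|$.

The function $\tau\mapsto e^{-c\tau}\operatorname{Re}u(\tau\xi)$ on $[0,\|s\|]$ is
largest at the right endpoint, so
$\operatorname{Re}\partial_\xi u(s)\ge c\,u(s)$. Next consider the reflection
terms of $D_\xi u(s)$. Roots orthogonal to $s$ do not occur in $D_\xi$. For all
other roots,
\[
\frac{\langle\alpha,\xi\rangle}{e^{\langle\alpha,s\rangle}-1}>0
\qquad\text{and}\qquad
\operatorname{Re}\bigl(u(s)-u(\sigma_\alpha s)\bigr)\ge0,
\]
the latter because $\|\sigma_\alpha s\|=\|s\|$. Therefore
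\[
\varepsilon\ge\operatorname{Re}\,(D_\xi-\langle\lambda,\xi\rangle)u(s)
\ge(c-\|\lambda\|)\,u(s)=u(s).\qedhere
\]
\end{proof}

\section{Limit transition for hypergeometric functions of type BC}

We use the positive subsystems
\[
BC_n^+=\{e_i,2e_i:1\le i\le n\}\cup\{e_i\pm e_j:i<j\},\qquad
A_{n-1}^+=\{e_i-e_j:i<j\},
\]
and denote the corresponding functions \eqref{D} by $H^{BC}_\lambda$ and
$H^A_\lambda$. For $n=1$ it is understood that $H^A=F_A=1$. We write $\sigma_i$
for the sign change of the $i$-th coordinate and $\sigma_{ij}$ for the
transposition of the $i$-th and $j$-th coordinates. Recall the notation
\eqref{Phi} and \eqref{Kb}.

\begin{theorem}\label{limit}
Fix $k_3\ge0$ and $r>0$. There is a constant $C=C(n,k_3,r)$ such that
\begin{equation}\label{rate}
\bigl|F_{BC}(\lambda+\rho_{BC}(k),k;t)-\Phi_\lambda(z_b(t))\bigr|\le\frac CK
\end{equation}
for all $k_1,k_2\ge0$ with $K>0$ and all $\lambda\in\mathbb C^n$,
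$t\in\mathbb R^n$ with $\|\lambda\|,\|t\|\le r$. Consequently, for
$0\le a\le\infty$ and $\gamma_a=\frac{a+1}{a+2}$, $\gamma_\infty=1$,
\begin{equation}\label{limit-a}
\lim_{\substack{k_1+k_2\to\infty\\ k_1/k_2\to a}}
F_{BC}(\lambda+\rho_{BC}(k),k;t)
=\Phi_\lambda\bigl(1+\gamma_a^{-1}\sinh^2\tfrac t2\bigr),
\end{equation}
locally uniformly in $(\lambda,t)\in\mathbb C^n\times\mathbb R^n$. For $a=\infty$
this is \eqref{main}.
\end{theorem}

For the proof we write both Cherednik systems in coordinates. In type A, consider
\[
f(z):=(z_1\cdots z_n)^{(\lambda_1+\ldots+\lambda_n)/n}\,
H^A_{\pi(\lambda)}\bigl(\pi(\log z)\bigr)
\]
together with its Dunkl derivatives
\[
g_i:=\frac{\partial f}{\partial z_i}
+k_3\sum_{j\ne i}\frac{f-\sigma_{ij}f}{z_i-z_j}\qquad(i=1,\ldots,n).
\]
These functions are smooth in $(\lambda,z)\in\mathbb C^n\times(0,\infty)^n$.
Moreover $f(1,\ldots,1)=1$, and the mean of $f$ over $S_n$ is $\Phi_\lambda$. As a
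function of $\log z$, $f$ satisfies the type A equations
$D_\xi f=\langle\lambda,\xi\rangle f$ for all $\xi\in\mathbb R^n$. Indeed, for
$\xi\in\mathbb R_0^n$ this is \eqref{H}, and for $\xi=(1,\ldots,1)$ it is the
homogeneity of $f$, because then $D_\xi=\partial_\xi$. For $\xi=e_i$, the
coefficient of $k_3(1-\sigma_{ij})$ in $D_\xi$ is $z_i/(z_i-z_j)$ if $j<i$, and
$z_i/(z_i-z_j)-1$ if $j>i$. So the system takes the familiar form
(cf.\ \cite{BF})
\begin{equation}\label{systemA}
\lambda_if=z_i\,g_i-k_3\sum_{j>i}(f-\sigma_{ij}f).
\end{equation}

From now on $D_\xi$ refers to type BC. Let $D_i=D_{e_i}$, and let $D_i^0$ be the
same operator for the multiplicity $(0,0,k_3)$. The roots $e_i$ and $2e_i$ both
have the reflection $\sigma_i$, and
\[
\frac{k_1}{e^{t_i}-1}+\frac{2k_2}{e^{2t_i}-1}=K\,\frac{b+e^{-t_i}}{2\sinh t_i}.
\]
Thus
\begin{equation}\label{systemBC}
D_i=D_i^0+KN_i\qquad\text{with}\quad
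N_i=\frac{b+e^{-t_i}}{2\sinh t_i}\,(1-\sigma_i).
\end{equation}

\begin{lemma}\label{approx}
Define
\[
v(t):=f(z_b(t)),\qquad h(t):=\sum_{j=1}^n\frac{\sinh t_j}{b+1}\,g_j(z_b(t)).
\]
Then for $i=1,\ldots,n$,
\[
(D_i-\lambda_i)\Bigl(v+\frac hK\Bigr)=\frac1K\,(D_i^0-\lambda_i)h.
\]
\end{lemma}

\begin{proof}
Write $z=z_b(t)$. As $z$ is even in each coordinate of $t$,
\begin{equation}\label{N}
N_iv=0\qquad\text{and}\qquad N_ih=\frac{b+e^{-t_i}}{b+1}\,g_i(z).
\end{equation}
For the same reason, the reflections in $e_i-e_j$ and $e_i+e_j$ both send $v$ to
$(\sigma_{ij}f)(z)$. Since $1/(e^s-1)=\frac12\coth\frac s2-\frac12$, their two
coefficients in $D_i^0$ add up to $k_3$ times
\[
\frac12\coth\frac{t_i-t_j}2+\frac12\coth\frac{t_i+t_j}2
=\frac{\sinh t_i}{\cosh t_i-\cosh t_j}
=\frac{\sinh t_i}{b+1}\cdot\frac1{z_i-z_j}
\]
if $j<i$, and there is an additional summand $-k_3$ if $j>i$. Together with
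$dz_i/dt_i=\sinh t_i/(b+1)$, this gives
\[
D_i^0v=\frac{\sinh t_i}{b+1}\,g_i(z)-k_3\sum_{j>i}(f-\sigma_{ij}f)(z).
\]
Subtracting \eqref{systemA} and using \eqref{N}, we obtain
\[
(D_i^0-\lambda_i)v=\frac{\sinh t_i-b-\cosh t_i}{b+1}\,g_i(z)=-N_ih.
\]
In view of \eqref{systemBC} and $N_iv=0$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The functions $h$ and $(D_i^0-\lambda_i)h$ depend on $k_1,k_2$ only through $b$,
and by \eqref{smooth} they are continuous in $(b,\lambda,t)$. Let $M$ be a common
bound for their moduli on the compact set where $0\le b\le1$ and
$\|\lambda\|,\|t\|\le r$. The function
\[
u:=H_\lambda^{BC}-v-h/K
\]
vanishes at $0$. By \eqref{H} and Lemma \ref{approx}, it satisfies the hypothesis
of Lemma \ref{maximum} with $\varepsilon=\sqrt n\,M/K$. Hence
\begin{equation}\label{nonsym}
\bigl|H_\lambda^{BC}(t)-f(z_b(t))\bigr|
\le\bigl(1+\sqrt n\,e^{(r+1)r}\bigr)\frac MK
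\qquad(\|\lambda\|,\|t\|\le r).
\end{equation}
Now average over the signed permutations of $t$. Sign changes leave $z_b(t)$
fixed, and permutations permute its entries, so we arrive at \eqref{rate}.

If $k_1+k_2\to\infty$ and $k_1/k_2\to a$, then $K\to\infty$ and
$(b+1)/2\to\gamma_a$. As $z_b(t)=1+\frac2{b+1}\sinh^2\frac t2$ and
$\Phi_\lambda(z)$ is continuous in $(\lambda,z)$, the limit \eqref{limit-a}
follows.
\end{proof}

\begin{remark}
The function $\Phi_\lambda(z_b(t))$ is smooth in $(b,\lambda,t)$, and
$1-b=2k_2/K$. So the error in \eqref{main} is $O((1+k_2)/K)$ on compact sets. For
the non-compact Grassmannians of rank $n$ over $\mathbb R,\mathbb C,\mathbb H$,
where $k=\frac12(d(p-n),d-1,d)$ with $d=1,2,4$, this is $O(1/p)$ as $p\to\infty$.
The bounds of \cite{RV} are of order $p^{-1/2}$, but unlike ours they also control
the error for large $t$.
\end{remark}

\section{Limit transition for Jacobi polynomials of type BC}

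Let now $\lambda\in\mathbb Z^n$ with $\lambda_1\ge\ldots\ge\lambda_n\ge0$, and put
$|\lambda|=\lambda_1+\ldots+\lambda_n$. The Jacobi polynomial
$P_\lambda^{BC}(k;\,\cdot\,)$ belongs to the finite-dimensional space
\[
V=\operatorname{span}\{e^\mu:\ \mu\in\mathbb Z^n,\
|\mu_1|+\ldots+|\mu_n|\le|\lambda|\}
\]
and is normalized so that $e^\lambda$ has coefficient $1$. The monic Jack
polynomial $j_\lambda^{k_3}(z)$ is homogeneous of degree $|\lambda|$ and contains
$z^\lambda$ with coefficient $1$. We need two standard identifications. First, for
any root system and any dominant weight $\nu$, the function
$F(\nu+\rho,k;\,\cdot\,)$ is a constant multiple of the Jacobi polynomial
$P_\nu(k;\,\cdot\,)$, see \cite[(4.4.10)]{HS}. Second,
$P^A_{\pi(\lambda)}(k_3;t)=j_\lambda^{k_3}(e^t)$ for $t\in\mathbb R_0^n$, see
\cite[Proposition 3.3]{BO}. With these, Theorem \ref{limit} implies
\cite[Theorem 4.2]{RKV}:

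\begin{theorem}
For $k_3\ge0$ and $0\le a\le\infty$,
\[
\lim_{\substack{k_1+k_2\to\infty\\ k_1/k_2\to a}}P_\lambda^{BC}(k;t)
=4^{|\lambda|}\,j_\lambda^{k_3}\bigl(\gamma_a+\sinh^2\tfrac t2\bigr),
\]
locally uniformly in $t\in\mathbb R^n$.
\end{theorem}

\begin{proof}
The right side equals $Q(t):=j_\lambda^{k_3}(e^t+e^{-t}+4\gamma_a-2)$. Thus
$Q\in V$, and the coefficient of $e^\lambda$ in $Q$ is $1$. By the two
identifications and homogeneity, $\Phi_\lambda$ is a multiple of
$j_\lambda^{k_3}$. So \eqref{limit-a} states that
\[
c(k)\,P_\lambda^{BC}(k;\,\cdot\,)\longrightarrow c_\infty\,Q
\]
locally uniformly, with certain constants $c(k)$ and $c_\infty$. Here
$c_\infty\ne0$, because the limit takes the value $1$ at $t=0$. As $V$ is
finite-dimensional, the coefficients of $e^\lambda$ converge as well, that is,
$c(k)\to c_\infty$. Division by $c(k)$ finishes the proof.
\end{proof}

\begin{thebibliography}{RKV}

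\bibitem[BF]{BF} T.H. Baker, P.J. Forrester, Nonsymmetric Jack polynomials and
integral kernels. \emph{Duke Math. J.} 95 (1998), 1--50.

\bibitem[BO]{BO} R.J. Beerends, E.M. Opdam, Certain hypergeometric series related
to the root system $BC$. \emph{Trans. Amer. Math. Soc.} 339 (1993), 581--609.

\bibitem[B]{B} D. Brennecken, Boundedness of the Cherednik kernel and its limit
transition from type BC to type A. \emph{Indag. Math.} 36 (2025), 1717--1744.

\bibitem[HS]{HS} G. Heckman, H. Schlichtkrull, \emph{Harmonic Analysis and Special
Functions on Symmetric Spaces.} Perspectives in Mathematics 16, Academic Press,
1994.

\bibitem[dJ1]{dJ1} M. de Jeu, The Dunkl transform. \emph{Invent. Math.} 113
(1993), 147--162.

\bibitem[dJ2]{dJ2} M. de Jeu, Paley-Wiener theorems for the Dunkl transform.
\emph{Trans. Amer. Math. Soc.} 358 (2006), 4225--4250.

\bibitem[K]{K} T.H. Koornwinder, Jacobi polynomials of type $BC$, Jack
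polynomials, limit transitions and $O(\infty)$. \emph{Contemp. Math.} 190 (1995),
283--286.

\bibitem[Ku]{Ku} T.G. Kurtz, A limit theorem for perturbed operator semigroups
with applications to random evolutions. \emph{J. Funct. Anal.} 12 (1973), 55--67.

\bibitem[L]{L} L. Langen, Kostant convexity and Harish-Chandra integral formula
for the Cherednik-Opdam kernel. Preprint, 2026, arXiv:2612.22427.

\bibitem[O]{O} E.M. Opdam, Harmonic analysis for certain representations of graded
Hecke algebras. \emph{Acta Math.} 175 (1995), 75--121.

\bibitem[RKV]{RKV} M. R\"osler, T. Koornwinder, M. Voit, Limit transition between
hypergeometric functions of type BC and type A. \emph{Compos. Math.} 149 (2013),
1381--1400; arXiv:1207.0487.

\bibitem[RV]{RV} M. R\"osler, M. Voit, Integral representation and uniform limits
for some Heckman-Opdam hypergeometric functions of type BC. \emph{Trans. Amer.
Math. Soc.} 368 (2016), 6005--6032.

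\bibitem[S]{S} B. Schapira, Contributions to the hypergeometric function theory of
Heckman and Opdam: sharp estimates, Schwartz space, heat kernel. \emph{Geom.
Funct. Anal.} 18 (2008), 222--250.

\end{thebibliography}

\end{document}
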